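\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Surjectivity onto a fixed knot group is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every non-trivial knot $J$, we prove that it is NP-hard to decide
whether the group of a given knot admits a surjective homomorphism onto
the group of $J$. This holds even if the given knot is hyperbolic. The
same is true for meridian-preserving surjections and for degree one maps
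of knot exteriors.
\end{abstract}

\section{Introduction}

Let $E(K)$ be the exterior of a knot $K$ in $S^3$, and let
$G(K)=\pi_1E(K)$. Fix a knot $J$. The problem considered here is to
decide, from a diagram of $K$, whether there is a surjective homomorphism
$G(K)\to G(J)$.

Kitano, Suzuki and Wada \cite{KSW} showed that a surjection forces
divisibility of twisted Alexander polynomials. With this criterion they
solved the problem for the figure eight knot $J=4_1$ and the knots $K$ in
the table up to $9$ crossings. The method was later applied to all pairs
of prime knots with at most $11$ crossings \cite{KS,HKMS}. It involves a
search through the representations of $G(K)$ over a finite field, and one
would like to have an efficient necessary and sufficient criterion
instead. We show that, unless $\mathrm{P}=\mathrm{NP}$, there is none for
any non-trivial $J$.

\begin{mainthm}
Let $J$ be a non-trivial knot. Each of the following questions about a
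hyperbolic knot $K$, given by a diagram, is NP-hard.
\begin{enumerate}
\item[\rm(a)] Is there a surjective homomorphism $G(K)\to G(J)$?
\item[\rm(b)] Is there one which takes a meridian to a meridian?
\item[\rm(c)] Is there a proper degree one map $E(K)\to E(J)$?
\end{enumerate}
\end{mainthm}

For the trivial knot $J$ the answers are always yes, so the hypothesis
cannot be weakened. The theorem also implies that, unless
$\mathrm{NP}=\mathrm{coNP}$, no collection of invariants provides
polynomial time checkable proofs of non-existence in all cases. We prove
hardness only, and do not know whether these problems belong to NP.

General restrictions on surjections are known. A knot group maps onto only
finitely many knot groups \cite{AL}, and the genus cannot increase
\cite{SP}. For inputs which are arbitrary finite presentations,
NP-hardness is known for some virtually abelian targets \cite{ESW} and for
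free targets \cite{Corank}. The closest earlier result is due to Kuperberg
and Samperton \cite{KuS}. For a \emph{finite} non-abelian simple group and
a prescribed non-trivial conjugacy class, they proved that it is
NP-complete to decide whether $G(K)$ maps onto the group with the
meridians going into that class.

Their knots are made of braids which are specified only by their action on
a finite set of representations, so they give no homomorphisms onto an
infinite group. We borrow from \cite{KuS} the idea of using the monodromy
theorem of Roberts and Venkatesh \cite{RV} to find braids which fix all
non-surjective representations, but we use such a braid for a different
purpose. It yields a tangle whose group has no surjection onto a given
finite simple group $Q$ with conjugate meridians, and which is invisible
to the proper subgroups of $Q$. Inserting this tangle imposes a constraint
on all representations in $Q$. On the other hand, a homomorphism to
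\emph{any} group survives the insertion if it takes one and the same value
on the strands involved. This lets us control the infinite group $G(J)$
and its finite quotient at the same time.

In \S\ref{sec:finite} we collect facts on finite quotients and braid
actions, and in \S\ref{sec:tangle} we construct the tangle. The main
theorem is proved in \S\ref{sec:main}, apart from a final step making the
knot hyperbolic, which is carried out in \S\ref{sec:hyp}. The last section
contains examples and two further consequences.

\section{Finite quotients and braid actions}\label{sec:finite}

Knots and tangles are oriented, and meridians are oriented accordingly. We
say that a homomorphism $G(K)\to G(J)$ has \emph{degree one} if it takes a
meridian and preferred longitude of $K$ to such a pair for $J$. Since
$E(J)$ is aspherical, such a homomorphism is induced by a map
$E(K)\to E(J)$ which is a homeomorphism on the boundary. This map has
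degree one, and so the homomorphism is surjective.

We use Dickson's list \cite[II.8.27]{Hu}. A proper subgroup of $PSL(2,q)$
is of one of the following types:
\begin{itemize}
\item a subgroup of a Borel subgroup;
\item a subgroup of a dihedral group of order at most $2(q+1)$;
\item $A_4$, $S_4$ or $A_5$;
\item $PSL(2,q_0)$ or $PGL(2,q_0)$ for a proper subfield with $q_0$
elements, embedded in the standard way up to conjugacy in $PGL(2,q)$.
\end{itemize}

\begin{lemma}\label{lem:quotient}
Let $J$ be a non-trivial knot, and let $S^3_1(J)$ be the result of
$+1$-surgery on $J$. Then $\pi_1S^3_1(J)$, and hence $G(J)$, maps onto
$PSL(2,q)$ for some prime power $q\geq4$.
\end{lemma}

\begin{proof}
By Kronheimer and Mrowka \cite[Theorem 1]{KM}, the perfect group
$\pi_1S^3_1(J)$ has a homomorphism to $SU(2)$ with non-cyclic image. The
image lies in $SL(2,A)$ for a finitely generated subring $A$ of
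$\mathbb C$, and contains a non-scalar matrix. The maximal ideals of $A$
have finite residue fields and zero intersection. Hence this matrix
remains non-scalar over some finite residue field $\mathbb F$. We obtain a
quotient which is a non-trivial perfect subgroup of $PSL(2,\mathbb F)$. By
Dickson's list it is isomorphic to $PSL(2,q)$ with $q\geq4$, the group
$A_5$ being $PSL(2,4)$.
\end{proof}

From now on $Q=PSL(2,q)$ with $q\geq4$. This is a non-abelian simple
group. Put
\[
u=\max|H\cap C|,\qquad v=\min|C|,
\]
where $C$ runs over the non-trivial conjugacy classes of $Q$ and $H$ over
the proper subgroups.

\begin{lemma}\label{lem:sizes}
We have $u<v$.
\end{lemma}

\begin{proof}
For $q=4,5$ the group is $A_5$. Then $v=12$, and a proper subgroup has at
most $8$ elements of any one order. So let $q\geq7$. The centralizer of a
non-trivial element has order at most $q+1$, whence $v\geq q(q-1)/2$.

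The elements of a class $C$ have the same order and the same value of
$\tau=\operatorname{tr}^2/\det$. In a Borel subgroup, $\tau$ determines
the ratio of the diagonal entries up to inversion, so there are at most
$2q$ elements of $C$. A dihedral group of order at most $2(q+1)$ has at
most $q+2$ elements of any one order.

Next consider $PGL(2,q_0)$, where $q_0^2\leq q$. If $\tau\neq0$, we
normalize the trace to be $1$, and there are at most $q_0^2+q_0$ matrices
with given trace and determinant. If $\tau=0$, there are at most
$q_0^2+q_0+1$ matrices up to scalars. Both numbers are at most $2q$.

Finally, $A_4$ and $S_4$ have at most $9$ elements of any one order, and
$A_5$ has at most $24$. Thus $u\leq\max(2q,24)<q(q-1)/2$ for $q\geq8$. The
group $PSL(2,7)$ contains no $A_5$, so for $q=7$ we get $u\leq14<21\leq v$.
\end{proof}

For a non-trivial class $C$ and an integer $k$, let $X_C$ be the set of
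tuples $g=(g_1,\ldots,g_{2k})$ such that
\[
g_i\in C\ \ (i\text{ odd}),\qquad g_i\in C^{-1}\ \ (i\text{ even}),
\qquad g_1\cdots g_{2k}=1 .
\]
The braid group on $2k$ strings acts on $Q^{2k}$ by the usual rule, in
which a generator replaces an adjacent pair $(x,y)$ by $(y,y^{-1}xy)$.
This preserves the subgroup generated by a tuple. Let $\mathrm{Br}_C$ be
the whole braid group if $C=C^{-1}$, and otherwise the subgroup preserving
the parity of the positions. It acts on $X_C$. It also acts on the set
$Y_C$ of tuples in $X_C$ which generate $Q$, taken modulo the
automorphisms of $Q$ preserving $C$.

\begin{theorem}[Roberts--Venkatesh]\label{thm:RV}
There is $\delta>0$, depending only on $Q$, such that the following holds
for all large $k$. Every orbit $O$ of $\mathrm{Br}_C$ on $Y_C$ has at
least $\delta|C|^{2k}$ elements, and the image of $\mathrm{Br}_C$ in
$\Sym(O)$ contains $\Alt(O)$.
\end{theorem}

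The second assertion is \cite[Theorem 5.1]{RV} for a simple group. It is
applied to the class $C$ with multiplicity $2k$ if $C=C^{-1}$, and to the
classes $C,C^{-1}$ with multiplicities $k,k$ otherwise. The order in which
the classes are listed can be changed by a fixed braid. The first
assertion follows from the Conway--Parker theorem and the asymptotic mass
formulas in \cite[\S\S3--4]{RV}.

\section{A tangle which excludes surjections}\label{sec:tangle}

Let $t$ be the trivial $n$-string tangle in a ball $B$.

\begin{proposition}\label{prop:tangle}
There is an $n$-string tangle $T$ in $B$, joining the same end points as
$t$ with the same orientations, which has the following property. Suppose
that $\rho\colon\pi_1(B-T)\to Q$ takes all meridians into one non-trivial
conjugacy class. Then
\begin{enumerate}
\item[\rm(1)] $\rho$ is not surjective, and
\item[\rm(2)] there is a homomorphism $\pi_1(B-t)\to Q$ with the same
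image as $\rho$ and the same restriction to the punctured sphere
$\partial B-\partial t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k>n$ be large, and let $P$ be the pure braid group on $2k$ strings.
For $\beta\in P$ we define a tangle $T_\beta$. Below $\beta$, join the
strings $2i-1$ and $2i$ for $1\leq i\leq k$. Above $\beta$, join the
strings $2j$ and $2j+1$ for $n\leq j<k$, and leave the other $2n$ ends
free. Orient the odd strings upwards and the even strings downwards. Then
$T_1$ is trivial, and we identify it with $t$. Since $\beta$ is pure,
$T_\beta$ consists of $n$ arcs joining the same end points as $t$.

Put
\begin{align*}
A_C&=\{g\in X_C\mid g_{2i-1}g_{2i}=1\text{ for }1\leq i\leq k\},\\
Z_C&=\{g\in X_C\mid g_{2j}g_{2j+1}=1\text{ for }n\leq j<k\}.
\end{align*}
By the Wirtinger presentation, the homomorphisms $\pi_1(B-T_\beta)\to Q$
with meridians in $C$ correspond to the tuples $g\in A_C$ with
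$\beta g\in Z_C$. The image is generated by $g$, and the restriction to
the boundary is given by the entries of $\beta g$ at the free ends. It is
therefore enough to find one $\beta\in P$ such that, for every non-trivial
class $C$,
\begin{enumerate}
\item[(i)] $\beta$ fixes each tuple in $X_C$ which does not generate $Q$;
\item[(ii)] $\beta g\notin Z_C$ for each $g\in A_C$ which generates $Q$.
\end{enumerate}

Let $N$ be the normal subgroup of $P$ consisting of the braids which
satisfy (i) for all $C$. Let $O$ be an orbit as in Theorem~\ref{thm:RV}.
We claim that the image of $N$ in $\Sym(O)$ contains $\Alt(O)$.

First, $P$ is normal in $\mathrm{Br}_C$, so its image is trivial or
contains $\Alt(O)$. If it were trivial, $\Alt(O)$ would be a section of
$S_{2k}$. This is impossible for large $k$, because
$|O|\geq\delta v^{2k}$. Hence the image of $P$ contains $\Alt(O)$, and in
turn the image of $N$ is trivial or contains $\Alt(O)$. Suppose it is
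trivial. Then $\Alt(O)$ is a composition factor of $P/N$. The $P$-orbit of
a tuple generating a proper subgroup $H$ consists of tuples with entries
in $H$, so it has at most $u^{2k}$ elements. Thus $P/N$ embeds in a
product of symmetric groups of degree at most $u^{2k}$, and $\Alt(O)$ is a
section of one of them. For large $k$ this contradicts
$|O|\geq\delta v^{2k}$ and Lemma~\ref{lem:sizes}. The claim follows.

Let $O_1,\ldots,O_r$ be all the orbits, for all the classes $C$. Each
$Y_C$ has at most $1/\delta$ orbits, so $r$ is bounded independently of
$k$. Both $A_C$ and $Z_C$ have at most $|C|^{k+n}$ elements. Hence the
points of $O_i$ represented by tuples in $A_C$ form a subset $A_i$ of
density at most $\delta^{-1}v^{n-k}$, and the same holds for the subset
$Z_i$ coming from $Z_C$. We take $k$ so large that
$r\delta^{-1}v^{n-k}\leq1/4$.

By the claim, the commutator subgroup $[N,N]$ maps into
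$\prod_i\Alt(O_i)$ and onto every factor. A subdirect product of
non-abelian simple groups is a product of diagonal subgroups, one for each
block of a partition of the factors. Since $|O_i|>6$, an isomorphism
$\Alt(O_i)\cong\Alt(O_j)$ is induced by a bijection $O_i\to O_j$. So we
may identify the orbits in each block with a single set $\Omega$, in such
a way that $[N,N]$ induces the full product of the groups $\Alt(\Omega)$
over the blocks.

In a given block, the union of the $A_i$ and the union of the $Z_i$ each
occupy at most a quarter of $\Omega$. Some even permutation therefore
moves the first union off the second. Choose such a permutation in every
block, and let $\beta\in[N,N]$ induce all of them. Then $\beta$ satisfies
(i) and (ii).
\end{proof}

\section{Main theorem and the proof}\label{sec:main}

We reduce from the NP-complete problem 3-SAT. Its input is a Boolean
formula $\Phi$ which is a conjunction of clauses with at most three
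literals. The main theorem follows at once from
Lemma~\ref{lem:quotient} and the next statement.

\begin{theorem}\label{thm:main}
Let $J$ be a knot such that $G(J)$ maps onto $Q=PSL(2,q)$, $q\geq4$. There
is a polynomial time algorithm which assigns to each formula $\Phi$ a
diagram of a hyperbolic knot $K_\Phi$ with the following properties.
\begin{enumerate}
\item[\rm(1)] If $\Phi$ is satisfiable, there is a degree one homomorphism
$G(K_\Phi)\to G(J)$.
\item[\rm(2)] If $\Phi$ is not satisfiable, there is no surjective
homomorphism $G(K_\Phi)\to Q$.
\end{enumerate}
\end{theorem}

The algorithm uses a finite amount of data depending on $J$ and $Q$, but
not on $\Phi$. We construct knots $K_0$ and $K_1$ in turn, and prove (1)
and (2) for $K_1$. Put $s=\lceil\log_2|Q|\rceil$, so that $s\geq3$. After
adding unused variables, we may assume that $\Phi$ has $m\geq s$
variables.

\medskip
\noindent\textbf{The knot $K_0$.}
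Let $\mu_J,\lambda_J$ be a meridian and preferred longitude of $J$. Let
$D$ be the connected sum of $J$ and its reversed mirror image. The group
$G(D)$ is the product of two copies of $G(J)$ amalgamated over the
meridian. Its longitude is the longitude of the first copy times the
inverse of that of the second. We use two homomorphisms
\[
\varepsilon_0,\varepsilon_1\colon G(D)\to G(J).
\]
The map $\varepsilon_0$ is the abelianization onto $\langle\mu_J\rangle$,
and $\varepsilon_1$ is the identity on both copies. Each takes the
meridian to $\mu_J$ and the longitude to $1$.

Let $K_0$ be the connected sum of $J$ and $m$ copies of $D$. Its group is
the product of $G_0=G(J)$ and of copies $G_1,\ldots,G_m$ of $G(D)$,
amalgamated over a common meridian $\mu$. Its longitude is the product of
the longitudes of the summands. For $I\subset\{1,\ldots,m\}$, let $G_I$ be
the subgroup generated by $G_0$ and the $G_i$ with $i\in I$. It is the
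amalgamated product of these groups. An assignment $a\in\{0,1\}^I$ defines
a homomorphism
\[
\varphi_a\colon G_I\to G(J),\qquad
\varphi_a|_{G_0}=\mathrm{id},\quad \varphi_a|_{G_i}=\varepsilon_{a_i}.
\]

From here on, $I$ runs over the subsets with exactly $s$ elements. Let
$S_I\subset\{0,1\}^I$ be the set of assignments satisfying every clause of
$\Phi$ whose variables all lie in $I$. Define a normal subgroup of $G_I$
by
\[
R_I=\bigcap_{a\in S_I}\ker\varphi_a ,
\]
with $R_I=G_I$ if $S_I$ is empty. There are only finitely many
homomorphisms $G_I\to Q$. We can therefore choose a finite list $W_I$ of
elements of $R_I$ such that
\begin{equation}\label{eq:W}
\rho(W_I)=\rho(R_I)\quad\text{for every homomorphism }
\rho\colon G_I\to Q .
\end{equation}
Identify $I$ with $\{1,\ldots,s\}$ in increasing order. Then the pair
$(G_I,R_I)$ depends only on the subset $S_I$ of $\{0,1\}^s$. So the lists
can be chosen once and for all, one for each such subset, as words in the
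Wirtinger generators of the summands. Repeating entries, we may assume
that all lists have the same length $n$.

\begin{lemma}\label{lem:logic}
Let $\rho\colon G(K_0)\to Q$ be surjective. Suppose that for every $I$ the
elements $\rho(w\mu w^{-1})$, $w\in W_I$, generate a proper subgroup of
$Q$. Then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Since $\mu$ normally generates $G(K_0)$, we have $\rho(\mu)\neq1$. We
first show:
\begin{quote}
$(*)$ If $\rho(G_I)=Q$, then $\rho|_{G_I}=\theta\circ\varphi_a$ for some
$a\in S_I$, where $\theta=\rho|_{G_0}$.
\end{quote}
The normal subgroup $\rho(R_I)$ is trivial or equal to $Q$. In the second
case, by \eqref{eq:W}, the elements $\rho(w\mu w^{-1})$ would exhaust a
non-trivial conjugacy class, and would generate $Q$. Hence $\rho(R_I)=1$.
In particular $S_I$ is not empty. Suppose that $\rho(\ker\varphi_a)=Q$ for
all $a\in S_I$. The iterated commutator of all these kernels lies in
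$R_I$, and it maps onto $Q$ because $Q$ is perfect. This is a
contradiction. Thus $\rho$ is trivial on $\ker\varphi_a$ for some
$a\in S_I$. As $\varphi_a$ is the identity on $G_0$, this proves $(*)$.

There is at least one $I$ with $\rho(G_I)=Q$. To see this, start with
$\rho(G_0)$, and repeatedly adjoin a subgroup $\rho(G_i)$ which is not yet
contained in the group obtained. Each step at least doubles the order, so
we reach $Q$ in at most $s$ steps. For such an $I$, the statement $(*)$
shows that $\theta$ is surjective. It follows that $\rho(G_I)=Q$ for
\emph{every} $I$.

Define $b\in\{0,1\}^m$ by putting $b_i=1$ if and only if $\rho(G_i)=Q$.
Given $I$, take $a\in S_I$ as in $(*)$. Since $\theta\circ\varepsilon_1$
is surjective and $\theta\circ\varepsilon_0$ has cyclic image, $a_i=b_i$
for $i\in I$. Hence $b$ restricts to an element of $S_I$ for every $I$.
The variables of any clause lie in some $I$, so $b$ satisfies $\Phi$.
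\end{proof}

\noindent\textbf{The knot $K_1$.}
Draw $K_0$ with its summands in a row, and take the base point above the
plane of the diagram. Place disjoint small balls $B_I$ beside the diagram.
For each entry $w$ of $W_I$, draw an arc from $B_I$ to $K_0$ as follows.
It stays above $K_0$, except that it winds around the strands prescribed
by the letters of $w$, and it ends on the strand with meridian $\mu$. The
loop which follows this arc, encircles $K_0$ and returns represents
$w\mu w^{-1}$. We take the arcs embedded and mutually disjoint, with
projections avoiding the balls except at their initial points. The
crossings among the arcs may be chosen arbitrarily, as they do not affect
these elements of $G(K_0)$.

Now pull $K_0$ back along each arc, forming a thin finger whose tip enters
$B_I$. This is an isotopy. Afterwards $K_0$ meets each $B_I$ in a trivial
$n$-string tangle $t_I$, and the free group $\pi_1(B_I-t_I)$ has a basis
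of meridians representing
\begin{equation}\label{eq:basis}
w\mu w^{-1},\qquad w\in W_I .
\end{equation}
Let $K_1$ be obtained by replacing each $t_I$ with a copy $T_I$ of the
tangle $T$ of Proposition~\ref{prop:tangle}. It is a knot, since $T$ joins
the same end points as $t$.

There are at most $m^s$ balls, and each set $S_I$ is found by testing
$2^s$ assignments. Each arc can be drawn with a bounded number of
segments, because the words $w$ come from a fixed finite collection. The
tangle $T$ is fixed as well. Hence a diagram of $K_1$ can be written down
in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $b\in\{0,1\}^m$ satisfies $\Phi$. The homomorphism
$\varphi_b\colon G(K_0)\to G(J)$ has degree one. It is trivial on every
$R_I$, so it takes all the elements \eqref{eq:basis} to $\mu_J$. On
$\pi_1(B_I-t_I)$ it is therefore the homomorphism onto
$\langle\mu_J\rangle$ given by the total linking number with the arcs. The
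same rule defines a homomorphism on $\pi_1(B_I-T_I)$ with the same
restriction to the boundary. By van Kampen's theorem we obtain
$\varphi\colon G(K_1)\to G(J)$, equal to $\varphi_b$ outside the balls.

We check that $\varphi$ has degree one. It takes the meridian to $\mu_J$.
When an arc of $t_I$ is replaced by the corresponding arc of $T_I$, the
image of the longitude changes by inserting a power of the image of the
meridian at that place. Transported along the knot to the starting point,
this is a power of $\mu_J$. So the preferred longitude of $K_1$ goes to
$\mu_J^j\lambda_J$ for some $j$, and abelianizing gives $j=0$. This proves
(1) for $K_1$.

Conversely, let $\rho\colon G(K_1)\to Q$ be surjective. All meridians go
into one conjugacy class, which is non-trivial. By
Proposition~\ref{prop:tangle}, the restriction of $\rho$ to each
$\pi_1(B_I-T_I)$ has proper image. Moreover it can be replaced by a
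homomorphism on $\pi_1(B_I-t_I)$ with the same image and the same boundary
values. Making all these replacements gives a homomorphism $G(K_0)\to Q$.
It is still surjective, since neither the homomorphism outside the balls
nor the image of any ball has changed. By \eqref{eq:basis} it satisfies
the hypothesis of Lemma~\ref{lem:logic}, and so $\Phi$ is satisfiable.
This proves (2) for $K_1$.

Finally let $K_\Phi=K_1^*$ be the hyperbolic knot given by
Proposition~\ref{prop:hyp} below. Both properties pass from $K_1$ to
$K_\Phi$.
\end{proof}

\section{Passing to hyperbolic knots}\label{sec:hyp}

\begin{proposition}\label{prop:hyp}
For fixed $Q$ there is a polynomial time algorithm which turns a diagram
of a knot $K$ into a diagram of a hyperbolic knot $K^*$ such that
\begin{enumerate}
\item[\rm(1)] there is a degree one homomorphism $G(K^*)\to G(K)$, and
\item[\rm(2)] if $G(K^*)$ maps onto $Q$, then so does $G(K)$.
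\end{enumerate}
\end{proposition}

Call the exterior of a knot or tangle \emph{simple} if it is irreducible
and boundary irreducible, and has no essential annulus or torus. A knot
with simple exterior is hyperbolic \cite{Th}. We use two known results.

The first is Kawauchi's theorem on almost identical imitations
\cite[Theorem 1.1]{Ka}, in the following special case. Let $L$ be a
compact properly embedded $1$-manifold in a ball $B$ with at least four
end points. Then there are a $1$-manifold $L'$ with the same end points
and a map $f\colon(B,L')\to(B,L)$ with these properties.
\begin{itemize}
\item The map $f$ is the identity on $\partial B$. It takes a tubular
neighborhood of $L'$ homeomorphically onto one of $L$, and takes the
exterior to the exterior.
\item Deleting any one component of $L$ and the corresponding component of
$L'$ gives pairs which are homeomorphic relative to $\partial B$.
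\item The exterior of $L'$ is hyperbolic, with a cusp at each boundary
torus and with the remaining boundary totally geodesic.
\end{itemize}

The second is the gluing lemma of Myers \cite[Lemma 2.1]{My}. Suppose that
two simple exteriors are glued along connected subsurfaces of their
boundaries which have negative Euler characteristic. If these subsurfaces
and their complements in the boundaries are incompressible, then the union
is simple.

\begin{lemma}\label{lem:local}
Let $t$ be a tangle in $B$ with at least two arcs and no closed component.
There is a tangle $t^*$ joining the same end points such that:
\begin{enumerate}
\item[\rm(1)] its exterior $E(t^*)$ is simple;
\item[\rm(2)] there is a map $E(t^*)\to E(t)$ which is the identity on the
punctured sphere and a homeomorphism on the annuli around the arcs;
\item[\rm(3)] for every homomorphism $\pi_1E(t^*)\to Q$ there is a
homomorphism $\pi_1E(t)\to Q$ with the same image and the same restriction
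to the punctured sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o$ be a small round circle in a ball disjoint from $t$. Apply
Kawauchi's theorem to $L=t\cup o$, and write $L'=t'\cup o'$. Deleting $o'$
shows that $(B,t')\cong(B,t)$ relative to the boundary. Deleting an arc
shows that $o'$ is unknotted in $B$. Hence $1/d$-surgery on $o'$ gives a
ball again. Let $t^*$ be the resulting tangle, where $d$ is a large
multiple of $|Q|$.

The double of the exterior of $L'$ along its geodesic boundary is a
hyperbolic manifold with two cusps. By the hyperbolic Dehn surgery
theorem, the double of $E(t^*)$ is hyperbolic for large $d$. This gives
(1). The map $f$ takes the torus around $o'$ into a ball in $E(t)$, so it
extends over the surgery solid torus. This gives (2).

The surgery relation is $xy^d=1$, where $x,y$ are the meridian and
longitude of $o'$. In $Q$ we have $y^d=1$, and so $x=1$. Thus any
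homomorphism $\pi_1E(t^*)\to Q$, restricted to the exterior of $L'$,
factors through $\pi_1E(t')\cong\pi_1E(t)$. Its image is unchanged, which
proves (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Redraw the diagram in the interior of an $r\times r$ array of squares,
with $r\geq2$ polynomial in the size of the diagram, so that each square
contains one of finitely many standard pieces. Choose a walk through the
squares which crosses every interior edge once or twice, and push a finger
of $K$ along it, over the rest of the diagram. Now $K$ crosses every
interior edge at least twice, and the tangles in the squares still belong
to a fixed finite list. Each of them has at least two arcs and no closed
component.

Replace each tangle $t$ by a tangle $t^*$ as in Lemma~\ref{lem:local},
chosen once for each member of the list. This defines $K^*$ in polynomial
time. The maps in Lemma~\ref{lem:local}(2) fit together to give a map
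$E(K^*)\to E(K)$ which is a homeomorphism on the boundary and preserves
the meridian. By homology it preserves the preferred longitude, and (1)
follows. Assertion (2) follows from Lemma~\ref{lem:local}(3) and van
Kampen's theorem.

To see that $E(K^*)$ is simple, add the balls over the squares one at a
time, row by row. At every step before the last, two tangles are glued
along a disk which meets the knot at least twice. On both boundary
spheres, the complementary disk also meets the knot. Hence all boundary
curves of the punctured gluing disk are essential in the boundaries of the
two exteriors. These boundaries are incompressible by induction. So the
gluing surface and its complements are incompressible, and Myers' lemma
shows that the new exterior is simple.

For the last square, enlarge the union of the other balls by the outside
of the array. This does not change its tangle. The last gluing is then
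along a sphere with at least four punctures, whose complements in the two
boundaries are meridional annuli. Myers' lemma applies once more.
\end{proof}

\section{Examples}

We first consider the two targets discussed in \cite{KSW}. The group of
the trefoil maps onto $PSL(2,\Z)$, so for $J=3_1$ we may take
$Q=PSL(2,5)$. For $J=4_1$, the representation in $SL(2,\Z/7\Z)$ used in
\cite{KSW} to exclude the knot $8_{21}$ takes two meridians to
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\3&1\end{pmatrix}.
\]
These matrices generate $SL(2,\Z/7\Z)$, so we may take $Q=PSL(2,7)$. For
the knots $K_\Phi$ of Theorem~\ref{thm:main}, the following are then
equivalent:
\begin{itemize}
\item $\Phi$ is satisfiable;
\item there is a degree one map $E(K_\Phi)\to E(4_1)$;
\item $G(K_\Phi)$ maps onto $G(4_1)$;
\item $G(K_\Phi)$ maps onto $PSL(2,7)$.
\end{itemize}
Thus for these knots the search for representations over $\Z/7\Z$ already
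decides the problem. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial time
computation can take the place of that search.

Theorem~\ref{thm:main} applies equally to every group lying between $G(J)$
and $Q$.

\begin{corollary}
Let $\Gamma$ be a finitely generated group which is the normal closure of
one element and which maps onto $PSL(2,q)$ for some $q\geq4$. It is
NP-hard to decide whether the group of a given hyperbolic knot maps onto
$\Gamma$.
\end{corollary}

\begin{proof}
By \cite{GA,Jo}, every finitely generated group which is the normal
closure of one element is a quotient of some knot group $G(J)$. Apply
Theorem~\ref{thm:main} to $J$ and $Q=PSL(2,q)$.
\end{proof}

\begin{corollary}
Let $J$ be a non-trivial knot. Given a diagram of a knot $K$, it is
NP-hard to decide whether there is a degree one map
$S^3_1(K)\to S^3_1(J)$.
\end{corollary}

\begin{proof}
Take for $Q$ a quotient of $\pi_1S^3_1(J)$, as in
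Lemma~\ref{lem:quotient}. If $\Phi$ is satisfiable, the degree one map
$E(K_\Phi)\to E(J)$ extends over the surgery solid tori. Conversely, a
degree one map $S^3_1(K_\Phi)\to S^3_1(J)$ is surjective on fundamental
groups. Then $G(K_\Phi)$ maps onto $Q$, and $\Phi$ is satisfiable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} I. Agol and Y. Liu,
\emph{Presentation length and Simon's conjecture},
J. Amer. Math. Soc. 25 (2012), 151--187.

\bibitem{Corank}
\emph{Computing the corank for finitely presented groups in polynomial
space}, preprint, arXiv:2612.09599.

\bibitem{ESW} M. Elder, J. Shen and A. Wei\ss,
\emph{On the complexity of epimorphism testing with virtually abelian
targets}, arXiv:2501.05283.

\bibitem{GA} F. Gonz\'alez-Acu\~na,
\emph{Homomorphs of knot groups},
Ann. of Math. 102 (1975), 373--377.

\bibitem{HKMS} K. Horie, T. Kitano, M. Matsumoto and M. Suzuki,
\emph{A partial order on the set of prime knots with up to 11 crossings},
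J. Knot Theory Ramifications 20 (2011), 275--303.

\bibitem{Hu} B. Huppert,
\emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Jo} D. Johnson,
\emph{Homomorphs of knot groups},
Proc. Amer. Math. Soc. 78 (1980), 135--138.

\bibitem{Ka} A. Kawauchi,
\emph{Almost identical imitations of $(3,1)$-dimensional manifold pairs},
Osaka J. Math. 26 (1989), 743--758.

\bibitem{KS} T. Kitano and M. Suzuki,
\emph{A partial order in the knot table},
Experiment. Math. 14 (2005), 385--390.

\bibitem{KSW} T. Kitano, M. Suzuki and M. Wada,
\emph{Twisted Alexander polynomials and surjectivity of a group
homomorphism}, Algebr. Geom. Topol. 5 (2005), 1315--1324.

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka,
\emph{Dehn surgery, the fundamental group and $SU(2)$},
Math. Res. Lett. 11 (2004), 741--754.

\bibitem{KuS} G. Kuperberg and E. Samperton,
\emph{Coloring invariants of knots and links are often intractable},
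Algebr. Geom. Topol. 21 (2021), 1479--1510.

\bibitem{My} R. Myers,
\emph{Excellent $1$-manifolds in compact $3$-manifolds},
Topology Appl. 49 (1993), 115--127.

\bibitem{RV} D. P. Roberts and A. Venkatesh,
\emph{Hurwitz monodromy and full number fields},
Algebra Number Theory 9 (2015), 511--545.

\bibitem{SP} P. S\'anchez-Peralta,
\emph{Simon's knot genus problem and Lewin $3$-manifold groups},
arXiv:2603.26580.

\bibitem{Th} W. P. Thurston,
\emph{Three dimensional manifolds, Kleinian groups and hyperbolic
geometry}, Bull. Amer. Math. Soc. 6 (1982), 357--381.

\end{thebibliography}

\end{document}
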